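\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf On the joint statistics of bi-orthogonal eigenvectors in real, complex and quaternion Ginibre ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
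We find the joint probability density of several eigenvalues of an $N\times N$ Ginibre matrix and of the inner products of their left and right eigenvectors. The formula is exact at finite $N$ and covers real, complex and quaternion entries. Fyodorov's densities for a single self-overlap are its two simplest cases. We obtain its bulk and edge limits at every point of the closed disc. This gives the distribution of the self-overlap of a non-real eigenvalue of a real Ginibre matrix, including the crossover law near the real axis. It also proves the conjecture of W\"urfel, Crumpton and Fyodorov that away from the axis the limit is that of the complex ensemble. For the complex ensemble we give explicitly the joint law of $\cO_{11},\cO_{22},\cO_{12}$ at microscopic separation.
\end{abstract}

\section{Introduction}
Let $G$ be a square matrix with simple eigenvalues $z_i$. Normalize its right and left eigenvectors by $\mathbf x_{Li}^*\mathbf x_{Rj}=\delta_{ij}$. Their failure to be orthogonal is measured by the overlap matrix
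\[
\cO_{ij}=(\mathbf x_{Li}^*\mathbf x_{Lj})(\mathbf x_{Rj}^*\mathbf x_{Ri}),
\]
whose diagonal entries are the squared eigenvalue condition numbers. We take $G$ from the Ginibre ensemble $Gin_\beta$ of $N\times N$ matrices over $\F=\mathbb R,\mathbb C,\mathbb H$, with $\beta=1,2,4$ and density proportional to $e^{-\beta\|G\|^2/2}$.

Here $\|X\|^2=\tr XX^*$, and $\tr$ is the real part of the trace over $\F$. For a $k\times k$ Hermitian matrix over $\F$, we write $|L|$ for the product of its $k$ eigenvalues. In all other respects a quaternion matrix is treated as a complex matrix of twice the size. The symbols $\Tr$ and $\det$ always denote the complex trace and determinant.

The study of overlaps began with the mean values found by Chalker and Mehlig \cite{CM}. Bourgade and Dubach \cite{BD} found the bulk law of $\cO_{11}$ in $Gin_2$, and second moments of the overlaps of two eigenvalues. Fyodorov \cite{F} computed at finite $N$ the joint probability density (JPD)
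\[
\cP(t,z)=\Big\langle\sum_i\delta(\cO_{ii}-1-t)\,\delta(z-z_i)\Big\rangle
\]
for $Gin_2$ and for the real eigenvalues of $Gin_1$. He left open the non-real eigenvalues of $Gin_1$, the overlaps of different eigenvectors, and the quaternion case.

His result for real eigenvalues was extended to elliptic matrices in \cite{FT}, and Osman \cite{O} proved that both of his sets of limit laws are universal. Progress on the three open cases has mostly concerned moments. For non-real eigenvalues of $Gin_1$, W\"urfel, Crumpton and Fyodorov \cite{WCF} found the mean self-overlap. They conjectured that its bulk and edge laws are those of $Gin_2$, and asked for the law in the `depletion' region near the real axis. For $Gin_4$ the law is known at the origin \cite{D}, and mean values are known more generally \cite{AFK,ABN}. Mean overlaps at several given eigenvalues are treated in \cite{ATTZ,CXR}.

We treat the three cases together by working with invariant subspaces. Let $V\subset\F^N$ be a $G$-invariant subspace of dimension $k$ over $\F$, and let $\mathbf P$ be the spectral projector onto $V$. In an orthonormal basis of $V$ put
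\[
A=G|_V,\qquad L=\mathbf P\mathbf P^*|_V\ge1 .
\]
If $P_i$ are the spectral projectors of $A$, then those of $G$ are $P_i\mathbf P$. Hence
\begin{equation}\label{overlap}
\cO_{ij}=\Tr P_iLP_j^* ,
\end{equation}
so $(A,L)$ determines the eigenvalues belonging to $V$ and all their overlaps. For $k=1$ we have $L=\cO_{11}$. A conjugate pair of eigenvalues of a real matrix corresponds to $k=2$. Our main object is the JPD defined by
\begin{equation}\label{defP}
\Big\langle\sum_Vf(A,L)\Big\rangle=\int f(A,L)\,\cP_N(A,L)\,dA\,d\mu(L),\qquad d\mu(L)=|L|^{-\beta(k-1)/2-1}dL .
\end{equation}
Both $f$ and $\cP_N$ are taken invariant under simultaneous unitary conjugation of $A$ and $L$. The measures $dA,dL$ are Lebesgue measures on the independent real components, and $\mu$ is invariant under $L\mapsto gLg^*$. Conditioning on eigenvalues of $G$ means conditioning \eqref{defP} on the spectrum of $A$.

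Section 2 states the results. Section 3 derives the finite-$N$ formula, Sections 4 and 5 treat its limits, and Section 6 evaluates the special cases.

\section{Discussion of the main results}
\subsection{The joint density and its scaling limits}
We use the following notation, where $\mathsf C$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
\[
\begin{array}{c|c|c|c|c|c|c}
\beta&m&\gamma&\kappa&\cQ\ (\text{complex }m\times m\text{ matrices})&z^\sharp&D^\sharp\\\hline
1&2k&1/2&1/2&\text{antisymmetric}&z&D^T\\
2&2k&1&1&\text{all}&\bar z&D^*\\
4&4k&1&1/2&\text{symmetric}&z&\mathsf CD^T\mathsf C^{-1}
\end{array}
\]
Let $\langle\cdot\rangle_Q$ be the average over $Q\in\cQ$ with density proportional to $e^{-\gamma\Tr QQ^*}$. For $Z=\diag(z_1,\dots,z_m)$ and a block diagonal matrix $D=\diag(D_1,\dots,D_m)$ put
\begin{equation}\label{PhiPi}
\Phi(Q;Z)={\det}^{\gamma}\begin{pmatrix}Z&-Q\\Q^*&Z^\sharp\end{pmatrix},\qquad
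\Pi(Q;D)={\det}^{\kappa}\begin{pmatrix}D&-Q\otimes I\\Q^*\otimes I&D^\sharp\end{pmatrix},
\end{equation}
where $\sharp$ acts on each $z_i$ or $D_i$. The square roots are Pfaffians, so $\Phi$ and $\Pi$ are polynomials. Their signs are fixed by the values $\det Z$ and $\det D$ at $Q=0$. Finally, let $\Gamma_k(s)=\pi^{\beta k(k-1)/4}\prod_{j=0}^{k-1}\Gamma(s-\beta j/2)$ and
\[
\mathcal C_k=\Big(\frac\beta{2\pi}\Big)^{\beta k^2/2}\frac{(\beta/2)^{\beta k^2}}{\Gamma_k(\beta k)},\qquad
\cZ_N=\Big(\frac2\beta\Big)^{\beta k(N-2k)}\frac{\Gamma_k(\beta N/2)\,\Gamma_k(\beta(N-k)/2)}{\Gamma_k(\beta k)\,\Gamma_k(\beta k/2)} .
\]

\begin{theorem}\label{T1}
Let $\beta\in\{1,2,4\}$, $k\ge1$ and $N\ge2k$. Let $z_1,\dots,z_m$ list every eigenvalue of $A$ twice, and put
\begin{equation}\label{Di}
D_i=z_iL^{-1/2}+K(z_i-A)KL^{1/2},\qquad K=(1-L^{-1})^{1/2}.
\end{equation}
Then, for $L>1$,
\begin{equation}\label{main}
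\cP_N(A,L)=\frac{\mathcal C_k}{\cZ_N}\,\frac{R_N(A,L)}{|L|^{\beta k}}\,
e^{-\frac\beta2\left(\|A\|^2+\|L^{-1/2}AL^{1/2}\|^2\right)}
\big\langle\Phi(Q;Z)^{N-2k}\,\Pi(Q;D)\big\rangle_Q ,
\end{equation}
where $R_N(A,L)=|1-L^{-1}|^{\beta(N-2k+1)/2-1}\,e^{\frac\beta2\|L^{-1/2}A\|^2}$.
\end{theorem}

\begin{remark}
The last factor is the Gaussian average of a polynomial, in a number of variables that does not depend on $N$. For $\beta=k=1$, $A=\lambda$ and $L=1+t$, it equals
\[
\int_0^\infty e^{-x}(x+\lambda^2)^{N-2}\Big(x+\frac{\lambda^2}{1+t}\Big)dx
=e^{\lambda^2}\Big[\Gamma(N,\lambda^2)-\frac{\lambda^2t}{1+t}\Gamma(N-1,\lambda^2)\Big],
\]
and \eqref{main} becomes Theorem 2.1 of \cite{F}. The other main theorem of \cite{F} concerns $\beta=2$, $k=1$.
\end{remark}

Near a point $\sqrt Nw$ with $|w|\le1$, overlaps are measured on the scale
\[
\ell=N(1-|w|^2)\quad\text{in the bulk }|w|<1,\qquad \ell=\sqrt N\quad\text{at the edge }|w|=1 .
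\]
First let $w\in[0,1]$. By symmetry this covers all $w$ for $\beta=2$, and all real $w$ for $\beta=1,4$. Write $A=\sqrt Nw+a$, $L=\ell S$ and $Z=\sqrt Nw+\zeta$. In the bulk define
\begin{equation}\label{bulk}
\mathcal V=\tfrac\beta2\tr S^{-1},\qquad D_i^\infty=(\zeta_i-a)S^{1/2},\qquad d\nu(U)=e^{\gamma\Tr\zeta U\zeta^\sharp U^*}dU ,
\end{equation}
where $dU$ is the invariant probability measure on the unitary matrices in $\cQ$. At the edge define
\begin{equation}\label{edge}
\begin{gathered}
\mathcal V=\tfrac\beta4\tr S^{-2}-\beta\tr aS^{-1},\qquad D_i^\infty=S^{-1/2}+(\zeta_i-a)S^{1/2},\\
d\nu(Q)=e^{-\gamma\Tr\left(\zeta QQ^*+\zeta^\sharp Q^*Q+\frac12\zeta^2+\frac12\zeta^{\sharp2}\right)}d\nu_0(Q).
\end{gathered}
\end{equation}
Here $d\nu_0\propto e^{-\frac\gamma2\Tr(QQ^*)^2}dQ$. Its total mass is the probability that $\beta k$ real points with density proportional to $\prod_{i<j}|\xi_i-\xi_j|^{4/\beta}\prod_ie^{-\xi_i^2/2}$ are all positive.

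\begin{theorem}\label{T2}
Let $w\in[0,1]$ and let $a$ have simple spectrum. As $N\to\infty$, the function $S\mapsto\cP_N(\sqrt Nw+a,\ell S)$ converges, pointwise and in $L^1(d\mu)$, to
\begin{equation}\label{limit}
\mathcal C_k\,|S|^{-\beta k}\,e^{-\mathcal V-\frac\beta2\left(\|a\|^2+\|S^{-1/2}aS^{1/2}\|^2\right)}\int\Pi(Q;D^\infty)\,d\nu(Q).
\end{equation}
Whenever this limit has non-zero mass, the law of the matrix $(\cO_{ij}/\ell)$ given the eigenvalues converges in total variation. For $\beta=2$ the mass is always non-zero.
\end{theorem}

The remaining points of the disc produce no new laws.

\begin{theorem}\label{T3}
Let $\beta\in\{1,4\}$, $|w|\le1$ and $\im w>0$, and let $\zeta_1,\dots,\zeta_r\in\mathbb C$ be distinct. Let $G^c$ be a complex Ginibre matrix of size $2\gamma N$, divided by $\sqrt{2\gamma}$. Condition both $G$ and $G^c$ on having the eigenvalues $\sqrt Nw+\zeta_i$. Then their rescaled overlap matrices $(\cO_{ij}/\ell)_{i,j\le r}$ converge in distribution to the same limit.
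\end{theorem}

\subsection{Real Ginibre ensemble}
Theorem \ref{T3} with $\beta=r=1$ proves the conjecture of \cite{WCF}, both in the bulk and at the edge. In the bulk, $\sigma=\cO_{11}/\ell$ has limiting density $\sigma^{-3}e^{-1/\sigma}$.

For the finite-$N$ and depletion laws we use variables $\alpha,\alpha'\ge0$ and $\theta\in[0,2\pi)$, and write
\[
c=\cosh\alpha,\quad s=\sinh\alpha,\quad c'=\cosh\alpha',\quad s'=\sinh\alpha',\quad\chi=cc'+ss'\cos\theta .
\]
For $z=x+iy$, $\rho>0$ and $g=\diag(e^{\alpha/2},e^{-\alpha/2})$ put
\begin{equation}\label{realpar}
A=g\begin{pmatrix}x&y\\-y&x\end{pmatrix}g^{-1},\qquad
L=\rho\,g\begin{pmatrix}c'+s'\cos\theta&s'\sin\theta\\s'\sin\theta&c'-s'\cos\theta\end{pmatrix}g .
\end{equation}

\begin{corollary}\label{Creal}
For $N\ge4$, the JPD of an eigenvalue $z$ of $Gin_1$ with $y>0$ and of $t=\cO_{11}-1$ is
\begin{multline}\label{realN}
\cP^{(c)}(t,z)=\frac{2y^2e^{-2|z|^2}}{\pi^2(N-2)!\,(N-4)!\,(1+t)}\int\frac{dc\,dc'\,d\theta}{\rho^4}\Big(1-\frac{2\chi}\rho+\frac1{\rho^2}\Big)^{\frac{N-5}2}\\
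\times\exp\Big\{-2y^2(s^2+s'^2)+\frac{|z|^2cc'+ss'\re(z^2e^{i\theta})}\rho\Big\}\big\langle\Phi^{N-4}\Pi\big\rangle_Q .
\end{multline}
Here $\rho=(1+t)/(cc')$, the integral is restricted to $\rho>\chi+\sqrt{\chi^2-1}$, and $Z=\diag(z,z,\bar z,\bar z)$.

Let $x=\sqrt Nw$ with $-1<w<1$, and keep $y>0$ fixed. Then the JPD of $z$ and $\sigma=\cO_{11}/\ell$ converges in $L^1(d\sigma)$ to
\begin{multline}\label{depl}
\frac{2y^2}{\pi^2\sigma}\int\frac{dc\,dc'\,d\theta}{\rho^4}\,e^{-\chi/\rho-2y^2(s^2+s'^2)}\int_0^1dv\,(1-v)e^{-4y^2v}\\
\times\big[1+8y^2\rho\,(cc'-v\chi)+16y^4\rho^2(c^2-v)(c'^2-v)\big],
\end{multline}
where now $\rho=\sigma/(cc')$ and $c,c'$ run over $[1,\infty)$.
\end{corollary}

\subsection{Complex Ginibre ensemble}
Take two bulk eigenvalues $\sqrt Nw+\zeta_1$ and $\sqrt Nw+\zeta_2$, and put $d=|\zeta_1-\zeta_2|^2>0$. Let $o_i=\cO_{ii}/\ell$. Let $x$ and $x'$ be the squared cosines of the angles between the two right and between the two left eigenvectors. Then
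\[
o_{12}:=\cO_{12}/\ell=\sqrt{o_1o_2xx'}\,e^{i\theta}.
\]

\begin{corollary}\label{Ccomplex}
The JPD of the ordered pair $(\zeta_1,\zeta_2)$ and of $(o_1,o_2,x,x',\theta)$ converges to
\begin{multline}\label{two}
\frac{d^2}{4\pi^3(o_1o_2)^5(1-x)^6(1-x')^6}\exp\Big\{-\frac{o_1+o_2+2\re o_{12}}{o_1o_2(1-x)(1-x')}-d\Big(\frac x{1-x}+\frac{x'}{1-x'}\Big)\Big\}\\
\times\int_0^1\!\!\int_0^1(v_1-v_2)^2\,p(v_1)p(v_2)\,e^{-d\,(v_1+v_2)}\,dv_1dv_2 ,
\end{multline}
where
\[
p(v)=1+d\big[(1-v)(o_1+o_2)-2v\re o_{12}\big]+d^2o_1o_2(1-v+vx)(1-v+vx').
\]
\end{corollary}

\subsection{Quaternion Ginibre ensemble}
\begin{corollary}\label{Cquat}
Let $N\ge2$ and $z=x+iy$ with $y>0$. Put $Z=\diag(z,z,\bar z,\bar z)$ and $Z_u=((1+t)Z-tu)/\sqrt{1+t}$. In $Gin_4$,
\begin{equation}\label{quatN}
\cP(t,z)=\frac{2^{4N}y^2\,e^{-2|z|^2\left(1+\frac t{1+t}\right)}}{\pi(2N-1)!\,(2N-3)!}\,\frac{t^{2N-3}}{(1+t)^{2N+2}}
\Big\langle\Phi(Q;Z)^{N-2}\det\begin{pmatrix}Z_z&-Q\\Q^*&Z_{\bar z}\end{pmatrix}\Big\rangle_Q .
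\end{equation}
For $x=\sqrt Nw$ with $-1<w<1$ and fixed $y$, the JPD of $z$ and $\sigma=\cO_{11}/\ell$ converges to
\begin{equation}\label{quatlim}
\frac{32y^2}\pi\,\frac{e^{-2/\sigma}}{\sigma^5}\int_0^1\!\!\int_0^1\frac{|v_1-v_2|}{\sqrt{v_1v_2}}\prod_{i=1}^2(1+4y^2\sigma v_i)\,e^{-4y^2(1-v_i)}\,dv_1dv_2 .
\end{equation}
\end{corollary}
Near the real axis the self-overlap is thus a mixture of inverse gamma laws of shapes $2$, $3$ and $4$. As $y\to0$ only shape $4$ survives, which is the law found at the origin in \cite{D}.

\subsection{Discussion of the method and open problems}
Like \cite{F}, we start from the partial Schur decomposition of \cite{EKS,E}; see \cite{F2} for a related Kac--Rice approach. In \cite{F} a Laplace transform then leads to ratios of determinants. We instead use the left invariant subspace as an integration variable. For $k=1$, avoiding the ratio by a change of variables is an idea of Osman \cite{O}. For every $k$ the new Jacobian equals the Schur Jacobian, so their product is a polynomial, and the remaining block of $G$ is still Gaussian.

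The polynomial is averaged by a known duality, see \cite{LZ}, whose short proof we include. Limits of such dual integrals appear in \cite{NK,TZ,LZ}. Most of the work in Theorems \ref{T2} and \ref{T3} lies in controlling the dependence on $L$ uniformly.

The results concern Gaussian entries, and the limits concern one microscopic cluster of eigenvalues. We expect \eqref{limit} to hold for general independent entries, as was shown in \cite{O} for $k=1$ and $\beta=1,2$, but we do not prove this. We also do not know whether the triple integral in \eqref{realN} can be reduced further.

\section{Proof of Theorem \ref{T1}}
\subsection{Invariant subspaces via partial Schur decomposition}
Put $n=N-k$. In an orthonormal basis whose first $k$ vectors span $V$,
\[
G=\begin{pmatrix}A&W\\0&G'\end{pmatrix},\qquad\mathbf P=\begin{pmatrix}1&B\\0&0\end{pmatrix}.
\]
The relation $\mathbf PG=G\mathbf P$ says that $W=AB-BG'$, and $L=1+BB^*$.

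Let $\mathcal J$ be the absolute value of the real determinant of $B\mapsto AB-BG'$. Write $\mathfrak d(X)=\det X$ for $\beta=1,4$, and $\mathfrak d(X)=|\det X|^2$ for $\beta=2$. On complex matrices $B$, the eigenvalues of this map are the differences between the eigenvalues of $A$ and of $G'$. Therefore
\begin{equation}\label{Jsq}
\mathcal J^2=\prod_{i=1}^m\mathfrak d(z_i-G').
\end{equation}

Apply the area formula to the projection $(V,G)\mapsto G$ of the manifold $\{GV\subset V\}$. Moving $V$ in a direction $Y\in\F^{n\times k}$ creates the lower left block $YA-G'Y$. This map is the transpose of the previous one under the pairing $\tr BY$, so the Jacobian is $\mathcal J$. The Grassmannian has volume $\pi^{\beta kn/2}\Gamma_k(\beta k/2)/\Gamma_k(\beta N/2)$. Hence
\begin{equation}\label{schur}
\Big\langle\sum_Vf\Big\rangle=\frac{\pi^{\beta kn/2}\Gamma_k(\beta k/2)}{\Gamma_k(\beta N/2)}\Big(\frac\beta{2\pi}\Big)^{\beta N^2/2}\int f\,\mathcal J\,e^{-\frac\beta2(\|A\|^2+\|W\|^2+\|G'\|^2)}\,dA\,dW\,dG' .
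\end{equation}

\begin{remark}\label{margA}
The factor $\mathcal J$ depends on $A$ only through its spectrum. So, given its spectrum, $A$ has the same law as a $k\times k$ Ginibre matrix given that spectrum.
\end{remark}

Now substitute $dW=\mathcal J\,dB$ and put $T=BB^*=L-1$. By unitary invariance, the integral over $G'$ depends on $B$ only through $T$. We may therefore take $B=(T^{1/2},0)$ and replace $dB$ by the Wishart measure
\[
\frac{\pi^{\beta kn/2}}{\Gamma_k(\beta n/2)}\,|T|^{\beta(n-k+1)/2-1}dT .
\]
Next substitute
\[
G'=(L^{-1}T^{1/2}AT^{1/2}\oplus0)+(L^{-1/2}\oplus1)X,\qquad dG'=|L|^{-\beta n/2}dX .
\]
This completes the square:
\[
\|AB-BG'\|^2+\|G'\|^2=\|X\|^2+\tr A^*L^{-1}AT=\|X\|^2+\|L^{-1/2}AL^{1/2}\|^2-\|L^{-1/2}A\|^2 .
\]
Moreover, with $D_i$ as in \eqref{Di},
\[
z_i-G'=(L^{-1/2}\oplus1)\big((D_i\oplus z_iI)-X\big).
\]
The first factor contributes $|L|^{-\beta k}$ to \eqref{Jsq}. The constants multiply to
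\[
\Big(\frac\beta{2\pi}\Big)^{\beta k^2/2}\Big(\frac\beta2\Big)^{\beta kn}\frac{\Gamma_k(\beta k/2)}{\Gamma_k(\beta N/2)\Gamma_k(\beta n/2)}=\frac{\mathcal C_k}{\cZ_N}.
\]
We have obtained \eqref{main}, except that its last factor is
\begin{equation}\label{avg}
\Big\langle\prod_{i=1}^m\mathfrak d\big((D_i\oplus z_iI)-X\big)\Big\rangle_X ,
\end{equation}
where $X$ is an $n\times n$ matrix from $Gin_\beta$.

\subsection{Anticommuting variables and the product of determinants}
\begin{proposition}[cf.\ \cite{LZ}]\label{dual}
For complex matrices $D_i$ of the same size as $X$,
\[
\Big\langle\prod_i\mathfrak d(D_i-X)\Big\rangle_X=\langle\Pi(Q;D)\rangle_Q .
\]
The polynomial $\Pi$ is multiplicative under direct sums of the blocks. It is a linear combination of products containing one minor of each $D_i$, and for $\beta=2$ also one minor of each $D_i^*$. Empty minors are allowed, and the coefficients are polynomials in $Q,\bar Q$.
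\end{proposition}
\begin{proof}
Let $\beta=1,4$, and set $\mathsf C=I$ when $\beta=1$. Then $\langle X_{pq}X_{p'q'}\rangle=\mathsf C_{pp'}\mathsf C_{qq'}/(2\gamma)$. Write the product as the Berezin integral of $\exp\sum_i\psi_i^T(D_i-X)\varphi_i$. We have
\[
\big\langle e^{-\sum_i\psi_i^TX\varphi_i}\big\rangle_X
=e^{-\frac1{4\gamma}\sum_{i,j}(\psi_i^T\mathsf C\psi_j)(\varphi_i^T\mathsf C\varphi_j)}
=\big\langle e^{\frac12\sum_{i,j}(Q_{ij}\psi_i^T\mathsf C\psi_j-\bar Q_{ij}\varphi_i^T\mathsf C\varphi_j)}\big\rangle_Q .
\]
Integrating over $\psi,\varphi$ gives the Pfaffian of
\[
\begin{pmatrix}Q\otimes\mathsf C&D\\-D^T&-\bar Q\otimes\mathsf C\end{pmatrix},
\]
with the sign that makes it $\det D$ at $Q=0$. Multiplying this matrix on the right by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and conjugating by $\diag(1,\mathsf C)$ gives the matrix in \eqref{PhiPi}.

For $\beta=2$, add $\sum_i\varphi_i'^T(D_i-X)^*\psi_i'$ to the exponent. The average over $X$ is then
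\[
e^{-\sum_{i,j}(\psi_i^T\psi_j')(\varphi_j'^T\varphi_i)}=\big\langle e^{\sum_{i,j}(-Q_{ij}\psi_i^T\psi_j'+\bar Q_{ij}\varphi_j'^T\varphi_i)}\big\rangle_Q ,
\]
and the Berezin integral is the determinant in \eqref{PhiPi}.

At fixed $Q$ the Berezin integral factorizes over direct summands. The statement on minors follows by expanding each $\exp(\psi_i^TD_i\varphi_i)$, and likewise for $D_i^*$.
\end{proof}

For scalar blocks $z_i$ of size one over $\F$ we have $\Pi=\Phi$. So \eqref{avg} equals $\langle\Phi^{N-2k}\Pi\rangle_Q$, which proves Theorem \ref{T1}.\qed

\medskip
The proposition also gives
\begin{equation}\label{ZN}
\langle\Phi(Q;0)^{N-2k}\rangle_Q=\langle|XX^*|^{\beta k}\rangle_X=\cZ_N ,
\end{equation}
with $X$ of size $N-2k$. Indeed, $|\frac\beta2XX^*|$ is a product of independent gamma variables of shapes $\beta j/2$, $1\le j\le N-2k$.

\section{Proof of Theorem \ref{T2}}
In this section and the next, $N$ is large, $c$ and $C$ are positive constants independent of $N$ and $L$, and $\poly(x)$ stands for $C(1+x)^C$. Put $\hat L=L/\ell$. Since $\Pi$ is homogeneous of degree $2\beta k^2$,
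\begin{equation}\label{hom}
|L|^{-\beta k}\,\Pi(Q;D)=|\hat L|^{-\beta k}\,\Pi(Q/\sqrt\ell;D/\sqrt\ell).
\end{equation}
The weight $\Phi^{N-2k}$ does not involve $L$, so we need only finitely many of its moments.

\subsection{Asymptotics of the dual integral}
\begin{proposition}\label{laplace}
For $w\in[0,1]$ and every polynomial $F$ in $Q,\bar Q$,
\[
\cZ_N^{-1}e^{-\beta kNw^2-\gamma\sqrt Nw\Tr(\zeta+\zeta^\sharp)}\big\langle\Phi(Q;\sqrt Nw+\zeta)^{N-2k}F(Q/\sqrt\ell)\big\rangle_Q\longrightarrow\int F\,d\nu .
\]
\end{proposition}
\begin{proof}
The matrix $QQ^*$ has $\beta k$ distinct eigenvalues $x_i$, with density proportional to $\prod_{i<j}|x_i-x_j|^{4/\beta}\prod_ie^{-x_i}$. Put $h_i=x_i+Nw^2$, so that $\Phi(Q;\sqrt Nw)=\prod_ih_i$. By \eqref{ZN}, the normalized weight at $\zeta=0$ is the probability density proportional to
\[
\prod_{i<j}|h_i-h_j|^{4/\beta}\prod_ih_i^{N-2k}e^{-h_i},\qquad h_i>0,
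\]
restricted to $h_i>Nw^2$. In the variables $\xi_i=(h_i-N)/\sqrt N$ this probability density tends to the one described after \eqref{edge}. The restriction disappears in the bulk and becomes $\xi_i>0$ at the edge.

On the region $\max|h_i-N|\le N/2$ the density is at most $Ce^{-c|\xi|^2}$. The complement contributes $O(e^{-cN})$ for any fixed $\zeta$, because Weyl's inequalities give
\begin{equation}\label{weyl}
|\Phi(Q;\sqrt Nw+\zeta)|\le\prod_i(\sqrt{h_i}+C)^2 .
\end{equation}

On the region itself, write $H=Nw^2+QQ^*=N+\sqrt N\,\Xi$ and $H'=Nw^2+Q^*Q=N+\sqrt N\,\Xi'$. Let $\cM$ be the matrix defining $\Phi(Q;\sqrt Nw)$. Then
\[
\cM^{-1}=\begin{pmatrix}\sqrt NwH^{-1}&QH'^{-1}\\-Q^*H^{-1}&\sqrt NwH'^{-1}\end{pmatrix}=O(N^{-1/2}).
\]
Let $Q=(QQ^*)^{1/2}U$ and $\delta=\diag(\zeta,\zeta^\sharp)$. Expand the logarithm to second order. At fixed $\Xi$ and $U$,
\begin{multline}\label{expand}
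(N-2k)\log\det(1+\cM^{-1}\delta)-\sqrt Nw\Tr\delta\\
\longrightarrow-w\Tr(\zeta\Xi+\zeta^\sharp\Xi')-\frac{w^2}2\Tr\delta^2+(1-w^2)\Tr\zeta U\zeta^\sharp U^* .
\end{multline}
The left side is $O(1+|\xi|)$ throughout the region, so dominated convergence applies. At the edge $\Xi=QQ^*/\ell$, and we obtain \eqref{edge}.

In the bulk, $Q/\sqrt\ell\to U$ and $\Xi'=U^*\Xi U$. Given $U$, the matrix $\Xi$ ranges over the Hermitian matrices with $\Xi U\in\cQ$, and its law at $\zeta=0$ is invariant under the stabilizer of $U$. Its limit law is therefore the Gaussian ensemble of index $4/\beta$, with density proportional to $e^{-\gamma\Tr\Xi^2/2}$. The matrix $Y=\zeta+U\zeta^\sharp U^*$ satisfies $YU\in\cQ$, so it lies in the complexification of this space. Hence $e^{-\gamma w\Tr\Xi Y}$ has mean $e^{\gamma w^2\Tr Y^2/2}$. Since $\Tr Y^2=\Tr\delta^2+2\Tr\zeta U\zeta^\sharp U^*$, this and \eqref{expand} give \eqref{bulk}.
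\end{proof}
The proof is unchanged if the exponent $N-2k$, here and in the normalization \eqref{ZN}, is shifted by a fixed integer.

\subsection{Uniform bounds}
Let $P_i$ and $\mathbf r_i$ be the spectral projectors and unit right eigenvectors of $A$. Put
\[
\tilde A=\hat L^{-1/2}A\hat L^{1/2},\qquad\Lambda=\max_i\|\hat L^{-1/2}P_i\hat L^{1/2}\|_{op},\qquad\tau_i=\mathbf r_i^*\hat L^{-1}\mathbf r_i .
\]
Let $\Delta$ be the Hilbert--Schmidt norm of the strictly triangular part in a complex Schur form of $\tilde A$. Then $e^{-\beta\|\tilde A\|^2/2}$ equals $e^{-\gamma\Delta^2}$ times a function of the spectrum.

\begin{proposition}\label{bounds}
Suppose that $\|A\|_{op}\le\sqrt N|w|+C$ and that the eigenvalues of $A$ are at least $c$ apart. Then:
\begin{enumerate}
\item[(i)] $\Lambda\le\poly(\Delta)$, and $c\hat L^{-1}\le\sum_i\tau_iP_i^*P_i\le C\Lambda^2\hat L^{-1}$;
\item[(ii)] $R_N(A,L)\le Ce^{-c\tr\hat L^{-1}}$;
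\item[(iii)] every coefficient of the polynomial $|\hat L|^{-\beta k}\Pi(\,\cdot\,;D/\sqrt\ell)$ has modulus at most
\[
\frac{\poly(\Delta+\|\hat L^{-1}\|)}{\|\hat L\|}\prod_{i=1}^m\mathfrak d\big(1+(z_i-A)^*(z_i-A)\big)^{1/2}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Back substitution in the Schur form bounds the spectral projectors of $\tilde A$ by $\poly(\Delta)$. For any vector $\mathbf v$, the vectors $\hat L^{-1/2}P_i\mathbf v$ sum to $\hat L^{-1/2}\mathbf v$. Each has squared length $\tau_i|P_i\mathbf v|^2\le\Lambda^2|\hat L^{-1/2}\mathbf v|^2$. This gives both inequalities.

(ii) Use $\log(1-u)\le-u-u^2/2$ and $\|L^{-1/2}A\|^2\le(N|w|^2+C\sqrt N)\tr L^{-1}$.

(iii) Every minor of a matrix $X$ is at most $\det(1+XX^*)^{1/2}$ in modulus. In $D_i/\sqrt\ell$, the first term of \eqref{Di} has norm at most $C\|\hat L^{-1}\|^{1/2}$. Also $K$ is a contraction commuting with $L$. By Weyl's inequalities, every squared minor of $D_i/\sqrt\ell$ is therefore at most $\poly(\|\hat L^{-1}\|)$ times
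\[
\det\big(1+(z_i-A)\hat L(z_i-A)^*\big)=\det\hat L\;\det\big(\hat L^{-1}+(z_i-A)^*(z_i-A)\big).
\]
Apply Hadamard's inequality in a basis of right singular vectors of $z_i-A$, one of which is the null vector $\mathbf r_i$. The last determinant is at most
\[
\tau_i\,\poly(\|\hat L^{-1}\|)\,\det\big(1+(z_i-A)^*(z_i-A)\big).
\]
Multiply these bounds using Proposition \ref{dual}. The powers of $\det\hat L$ combine to $|\hat L|^{\beta k}$. Every eigenvalue is listed twice, so we keep a full factor $\min_i\tau_i$, and we bound the other $\tau_i$ by $\|\hat L^{-1}\|$. Finally, (i) applied to a top eigenvector of $\hat L$ gives $\min_i\tau_i\le C\Lambda^2/\|\hat L\|$.
\end{proof}

\begin{proposition}\label{integrable}
Fix $a$ with simple spectrum and define $\Lambda$ from the pair $(a,S)$. For large $p$,
\[
\int(\Lambda+\|S^{-1}\|)^{-p}\,\|S\|^{-1}\,d\mu(S)<\infty .
\]
\end{proposition}
\begin{proof}
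For $R,R'\ge2$, consider the set where $\Lambda+\|S^{-1}\|\le R$ and $\|S\|\le R'$. On it $1/R'\le\tau_i\le R$. Split it into $O(\log^C(RR'))$ cells according to the dyadic sizes of the $\tau_i$. By the matrix inequalities in Proposition \ref{bounds}(i), any two matrices in one cell satisfy $S\le CR^2S'$. By invariance of $\mu$, each cell has measure at most
\[
\mu\{(CR^2)^{-1}\le S\le CR^2\}\le\poly(R).
\]
Sum over dyadic $R$ and $R'$, using $\|S\|^{-1}\le R$ where $\|S\|\le2$.
\end{proof}

\subsection{Completion of the proof}
Put $A=\sqrt Nw+a$ and $L=\ell S$. Then
\[
\tfrac\beta2(\|A\|^2+\|\tilde A\|^2)=\beta kNw^2+\gamma\sqrt Nw\Tr(\zeta+\zeta^\sharp)+\tfrac\beta2\big(\|a\|^2+\|S^{-1/2}aS^{1/2}\|^2\big).
\]
Expanding $\log|1-L^{-1}|$ to second order gives $R_N\to e^{-\mathcal V}$, and \eqref{Di} gives $D/\sqrt\ell\to D^\infty$. Together with \eqref{hom} and Proposition \ref{laplace}, this proves pointwise convergence.

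The moments in Proposition \ref{laplace} are bounded in $N$. So Proposition \ref{bounds} yields
\[
\cP_N\le\poly(\Delta+\|S^{-1}\|)\,e^{-\gamma\Delta^2-c\tr S^{-1}}\|S\|^{-1}\le C_p(\Lambda+\|S^{-1}\|)^{-p}\|S\|^{-1}
\]
for every $p$. By Proposition \ref{integrable}, the convergence holds in $L^1$.

By Remark \ref{margA}, the law of $a$ given its spectrum does not depend on $N$. The statement on conditional laws now follows from \eqref{overlap} and bounded convergence.

For $\beta=2$, the mass of the limit is a positive multiple of the limiting $k$-point correlation function. Up to positive factors, this is the determinant of the kernel $e^{\zeta_i\bar\zeta_j}$ in the bulk, and of $\int_0^\infty e^{-u^2/2-u(\zeta_i+\bar\zeta_j)}du$ at the edge; see \cite{BF}. At distinct points both are Gram determinants of linearly independent functions, hence positive.\qed

\section{Proof of Theorem \ref{T3}}
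Here $k=2r$ for $\beta=1$ and $k=r$ for $\beta=4$. In both cases $A$ is a complex matrix of size $2r$, and $m=4r$.

Let $\Phi^c,\Pi^c$ be the polynomials \eqref{PhiPi} for $\beta=2$ and $k=r$. Let $Z_+$ list the points $\sqrt Nw+\zeta_i$ twice. Apply Theorem \ref{T2} to $\sqrt{2\gamma}\,e^{-i\arg w}G^c$ and undo the scaling. For $G^c$, given $a$, the limiting density of $S=L/\ell$ is then proportional to
\begin{equation}\label{target}
(\det S)^{-2r}\,e^{-2\gamma(\mathcal V^c+\Tr\tilde a\tilde a^*)}\int\Pi^c(\Omega;D^c)\,d\nu^c(\Omega),\qquad\tilde a=S^{-1/2}aS^{1/2}.
\end{equation}
In the bulk, $\mathcal V^c=\Tr S^{-1}$ and $D_i^c=(\zeta_i-a)S^{1/2}$. At the edge, $\mathcal V^c=\frac12\Tr S^{-2}-2\re\Tr\bar waS^{-1}$, and $D_i^c$ has the extra term $wS^{-1/2}$. The measure $\nu^c$ is the limit, in the sense of moments of $\Omega/\sqrt\ell$, of the normalized weight $\Phi^c(\Omega;Z_+)^{2\gamma(N-2k)}e^{-2\gamma\Tr\Omega\Omega^*}d\Omega$. We show that $G$ also leads to \eqref{target}.

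\subsection{Adapted coordinates}
Let $J$ be block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ for $\beta=1$, and let $J=\mathbf iI$ for $\beta=4$. Put $A_0=\re w+J\im w$. In the eigenbasis of $J$, a matrix over $\F$ that commutes with $J$ has the form $\diag(X,\bar X)$. We identify it with the complex $r\times r$ matrix $X$.

By Remark \ref{margA}, we may take $A$ in real or quaternion Schur form, with independent Gaussian entries above the diagonal blocks. For $\beta=1$ the diagonal blocks are as in \eqref{realpar}, and $\cosh\alpha$ has density proportional to $e^{-2y^2\cosh^2\alpha}$ on $[1,\infty)$; see \cite{E} or Section 6.1. Thus $y\sinh\alpha$ converges in law, and $y(\cosh\alpha-1)\to0$.

On a suitable probability space we therefore have $A=\sqrt NA_0+a_N$, where $a_N$ is bounded and its $J$-commuting part converges to a triangular matrix $a$. The diagonal entries of $a$ are the $\zeta_i$. The entries above them are independent complex Gaussians of variance $1/(2\gamma)$, exactly as for $G^c$. It suffices to fix one such sequence $a_N$.

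Let $J_N$ act as $\pm i$ on the spectral subspaces of $A$ for the upper and lower half planes. It is a matrix over $\F$, and $J_N=J+O(N^{-1/2})$. The matrix $g=(1-J_NJ)/2=1+O(N^{-1/2})$ satisfies $J_Ng=gJ$, so $g^{-1}Ag$ commutes with $J$. Since commutators with $A_0$ anticommute with $J$, we get $g^{-1}Ag=\sqrt NA_0+a+o(1)$. The spectrum is simple and agrees with that of $\sqrt NA_0+a$. So we may multiply $g$ by a $J$-commuting matrix tending to $1$ and obtain
\[
g^{-1}Ag=\sqrt NA_0+a .
\]

Now write
\[
\hat L=gS^{1/2}ES^{1/2}g^*,\qquad E=1+\varepsilon,\qquad\varepsilon=M/\sqrt N .
\]
Here $S>0$ is the $J$-commuting part of $g^{-1}\hat L(g^*)^{-1}$, and $M$ is Hermitian and anticommutes with $J$. The Jacobian of $M\mapsto S^{1/2}MS^{1/2}$ is a power of $\det S$. Scale invariance fixes the total power, and gives
\[
d\mu(L)\propto|E|^{-\beta(k-1)/2-1}d\mu^c(S)\,dM,
\]
where $\mu^c$ is the invariant measure for complex $r\times r$ matrices. At fixed $(S,M)$ we have $\hat L\to S$, and $\cO_{ij}/\ell$ tends to \eqref{overlap} evaluated at $(a,S)$.

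\subsection{The dual integral}
Order the eigenvalues so that $Z=\diag(Z_+,\bar Z_+)$, and put $Z_0=\sqrt N\diag(wI,\bar wI)$. Write
\[
Q=Q_\Omega+q,\qquad Q_\Omega=\begin{pmatrix}0&\Omega\\\mp\Omega^T&0\end{pmatrix},
\]
with $q$ block diagonal. At $q=0$ the determinant splits and $\Phi=\Phi^c(\Omega;Z_+)^{2\gamma}$. So at $q=0$ the weight $\Phi^{N-2k}e^{-\gamma\Tr QQ^*}$ is exactly the one that defines $\nu^c$.

\begin{proposition}\label{offaxis}
With the same normalization, the moments of $Q/\sqrt\ell$ under $\Phi^{N-2k}e^{-\gamma\Tr QQ^*}dQ$ converge to a non-zero constant times the moments of $Q_\Omega$ under $\nu^c$.
\end{proposition}
\begin{proof}
Let $\cM$ be the matrix defining $\Phi(Q;Z_0)$. Define $H,H',h_i,\Xi$ as before, with $|w|^2$ in place of $w^2$. The diagonal blocks of $\cM\cM^*$ are $H$ and $H'$. Its off-diagonal block is $Y=Z_0Q-Q\bar Z_0$, which has norm $2\sqrt N\im w\,\|q\|$. Taking a Schur complement gives
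\[
|\det\cM|^2\le\det H\det H'\,\exp\big\{-\|H^{-1/2}YH'^{-1/2}\|^2\big\}.
\]
Hence $|\Phi(Q;Z_0)|\le e^{-c\|q\|^2/N}\prod_ih_i$ when $\|Q\|\le C\sqrt N$. On this set, replacing $Z_0$ by $Z$ changes $N^{-\beta k}\Phi$ by $O(N^{-1/2})$. For larger $Q$ the bound \eqref{weyl} still holds. So for small fixed $\eta>0$, the complement of the region
\[
\max|h_i-N|\le\eta N,\qquad\|q\|\le\eta\sqrt N
\]
contributes $O(e^{-cN})$.

On this region $\|\Xi(Q)-\Xi(Q_\Omega)\|\le C\|q\|$. The weight at $Z_0$, divided by its maximum, is therefore at most $Ce^{-c\|\Xi(Q_\Omega)\|^2-c\|q\|^2}$. Also $\cM^{-1}$ differs from its value at $q=0$ by $O(\|q\|/N)$. As in \eqref{expand}, passing from $Z_0$ to $Z$ then costs, after normalization, at most a factor $e^{C(1+\|\Xi(Q_\Omega)\|+\|q\|)}$. So dominated convergence applies, with $q$ left unscaled.

Expand $(N-2k)\log\Phi$ in $q$. The linear term vanishes by the block structure, and terms of order three and higher tend to zero. The limit is a quadratic form that depends only on $w$ and on $\lim\Omega/\sqrt N=\sqrt{1-|w|^2}\,U$. The resulting Gaussian integral over $q$ converges absolutely, so it is non-zero. It does not depend on $U$, because $Q\mapsto\diag(U',1)\,Q\,\diag(U',1)^T$ preserves the weight at $Z_0$ for every unitary $U'$.
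\end{proof}

\subsection{Pointwise limit and domination}
Fix $(S,M)$. We take the remaining factors of \eqref{main} in turn.

The matrix $\tilde A$ is unitarily equivalent to $E^{-1/2}BE^{1/2}$, where $B=\sqrt NA_0+\tilde a$ commutes with $J$. Terms odd in $\varepsilon$ have zero trace. Hence
\[
\|\tilde A\|^2=\|B\|^2+\tr B^*\varepsilon(1-\varepsilon^2)^{-1}[\varepsilon,B]=\|B\|^2+2(\im w)^2\|M\|^2+o(1).
\]
Here $\frac\beta2\|B\|^2$ equals $2\gamma\Tr\tilde a\tilde a^*$ plus a term independent of $S$. Next,
\[
AA^*=N|w|^2+\sqrt N(A_0a_N^*+a_NA_0^*)+O(1),
\]
and only the $J$-commuting part of $a_N$ contributes to the trace against $S^{-1}$. Thus $R_N\to e^{-2\gamma\mathcal V^c}$. Also $|\hat L|^{-\beta k}\to(\det S)^{-4r}$.

In the eigenbasis of $J$, the matrices $g^{\pm1}$, $K$ and $\hat L^{\pm1/2}$ have off-diagonal blocks of order $N^{-1/2}$. So for $z_i$ in $Z_+$,
\[
\frac{D_i}{\sqrt\ell}=\begin{pmatrix}D_i^c+o(1)&O(1)\\O(1)&Y+o(\sqrt N)\end{pmatrix},\qquad Y=2i\sqrt N\im w\,\bar S^{1/2}.
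\]
For $\bar z_i$ the blocks are exchanged and conjugated. After division by $N^{r/2}$, each minor of this matrix has the same limit as the corresponding minor of $\diag(D_i^c,Y)$. By Proposition \ref{dual}, we may use the latter matrices to compute the limit of $N^{-2r^2}\Pi$.

For these block diagonal matrices and $q=0$, the determinant in \eqref{PhiPi} splits into four factors, equal in pairs by transposition. This gives $\Pi=\Pi^c(\Omega;D^c)\,\Pi^c(\Omega;I\otimes Y)$. The second factor, divided by $N^{2r^2}$, tends to a positive constant times $(\det S)^{2r}$.

Combining these limits with Proposition \ref{offaxis}, a suitable multiple of the density of $(S,M)$ converges pointwise to
\begin{equation}\label{product}
e^{-\beta(\im w)^2\|M\|^2}\times\eqref{target}.
\end{equation}

It remains to find an integrable bound. Write a Schur form of $\tilde A$ as $\left(\begin{smallmatrix}T_+&W\\0&T_-\end{smallmatrix}\right)$, with the upper half plane eigenvalues in $T_+$. The corresponding spectral projector is $\left(\begin{smallmatrix}1&X\\0&0\end{smallmatrix}\right)$, where $T_+X-XT_-=W$. The two spectra are $c\sqrt N$ apart, so back substitution gives $\|X\|\le\poly(\Delta)/\sqrt N$. The operator acting as $\pm i$ on the two spectral subspaces is unitarily equivalent to $E^{-1/2}JE^{1/2}$. Therefore
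\[
\frac{1+\|\varepsilon\|_{op}}{1-\|\varepsilon\|_{op}}=\|E^{-1/2}JE^{1/2}\|_{op}^2\le1+\frac{\poly(\Delta)}{\sqrt N}.
\]
It follows that $\|M\|$ and $\|E^{\pm1}\|$ are at most $\poly(\Delta)$. So $\hat L$ and $S$, and also their inverses, have norms that agree up to a factor $\poly(\Delta)$. The quantity $\Lambda$ of the pair $(a,S)$ is at most $\poly(\Delta)$ as well.

Each $z_i-A$ has $r$ singular values of order $\sqrt N$ and $r$ bounded ones. So the product in Proposition \ref{bounds}(iii) is $O(N^{2r^2})$. That proposition now bounds our multiple of the density by
\[
C_p\,(1+\|M\|)^{-p}(\Lambda+\|S^{-1}\|)^{-p}\|S\|^{-1}
\]
for every $p$. By Proposition \ref{integrable}, the convergence to \eqref{product} holds in $L^1$. The limit has non-zero mass by Theorem \ref{T2}. Normalizing and integrating out $M$ completes the proof.\qed

\section{Proofs of the corollaries}
For unitary $U\in\cQ$, multiply the matrix defining $\Pi$ on the right by $\left(\begin{smallmatrix}0&U\\-U^*&0\end{smallmatrix}\right)\otimes I$. This gives
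\begin{equation}\label{PiU}
\Pi(U;D)={\det}^\kappa\big(1+D(U\otimes I)D^\sharp(U^*\otimes I)\big).
\end{equation}
If $\beta=1,2$ and the blocks $D_i=\mathbf u_i\mathbf v_i^\sharp$ have rank one, this becomes
\begin{equation}\label{rankone}
\Pi={\det}^\kappa(1+XY),\qquad X_{ij}=U_{ij}\,\mathbf v_i^\sharp\mathbf v_j,\qquad Y_{ij}=(U^*)_{ij}\,\mathbf u_i^\sharp\mathbf u_j .
\end{equation}

\subsection{Proof of Corollary \ref{Creal}}
Write $A=\left(\begin{smallmatrix}x+p_1&p_2+b\\p_2-b&x-p_1\end{smallmatrix}\right)$, so that $dA=4\,dx\,db\,dp_1dp_2$ and $y^2=b^2-|p|^2$. This matrix is orthogonally conjugate to the one in \eqref{realpar}, with $|b|=yc$. On invariant functions we get
\[
dA=16\pi y^2\,dx\,dy\,dc,\qquad d\mu(L)=2\,\frac{d\rho}\rho\,dc'\,d\theta .
\]
The projector for $z$ is $g\mathbf e\mathbf e^*g^{-1}$, where $\mathbf e=(1,i)^T/\sqrt2$. Direct computation gives
\begin{gather*}
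\cO_{11}=\rho cc',\qquad|L|=\rho^2,\qquad\tr L=2\rho\chi,\qquad\|A\|^2=2|z|^2+4y^2s^2,\\
\|\tilde A\|^2=2|z|^2+4y^2s'^2,\qquad\|L^{-1/2}A\|^2=\tfrac2\rho\big(|z|^2cc'+ss'\re(z^2e^{i\theta})\big).
\end{gather*}
With $\mathcal C_2=1/(32\pi^3)$ and $\cZ_N=(N-2)!(N-4)!/2$, formula \eqref{main} becomes \eqref{realN}.

For the limit, use the same coordinates for $(a,S)$. The first row of $U$ is uniform on the unit sphere of $\mathbb C^3$, so $v=|U_{12}|^2$ has density $2(1-v)$. Unitarity gives $|U_{34}|^2=v$ and $U_{12}U_{34}=v\Pf U$. Hence $\frac12\Tr\zeta U\zeta U^*=2y^2-4y^2v$.

In \eqref{rankone} take $\mathbf u_{1,2}=g\bar{\mathbf e}$ and $\mathbf v_{1,2}=2iyS^{1/2}g^{-1}\mathbf e$, and their conjugates for the indices $3,4$. Then
\[
\mathbf u_1^T\mathbf u_1=s,\qquad|\mathbf u_1|^2=c,\qquad\mathbf v_1^T\mathbf v_1=-4y^2\rho s'e^{i\theta},\qquad|\mathbf v_1|^2=4y^2\rho c' .
\]
For antisymmetric $4\times4$ matrices, $\det^{1/2}(1+XY)=1+\frac12\Tr XY+\Pf X\Pf Y$. These three terms form the bracket in \eqref{depl}.\qed

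\subsection{Proof of Corollary \ref{Ccomplex}}
Take $a$ in Schur form with off-diagonal entry $u$, so that $|u|^2=xd/(1-x)$. Counting ordered pairs, and writing $\mathrm d$ for differentials,
\[
\mathrm da=\pi d\;\mathrm d^2\zeta_1\mathrm d^2\zeta_2\,\mathrm d^2u=\frac{\pi^2d^2}{(1-x)^2}\,\mathrm d^2\zeta_1\mathrm d^2\zeta_2\,\mathrm dx .
\]
The matrix $S$ is congruent to the rescaled Gram matrix of the left eigenvectors. By invariance of $\mu$,
\[
\mathrm d\mu(S)=\frac{\mathrm do_1\mathrm do_2\,\mathrm dx'\,\mathrm d\theta}{2o_1o_2(1-x')^2},\qquad|S|=o_1o_2(1-x)(1-x'),\qquad\tr S=o_1+o_2+2\re o_{12}.
\]
We have $\|a\|^2=|\zeta_1|^2+|\zeta_2|^2+xd/(1-x)$. The same formula holds for $S^{-1/2}aS^{1/2}$, with $x'$ in place of $x$.

The blocks $D_i^\infty$ are $(\zeta_1-\zeta_2)P_2S^{1/2}$ and $(\zeta_2-\zeta_1)P_1S^{1/2}$, each taken twice. The cosine-sine decomposition reduces $U\in U(4)$ to two plane rotations, whose squared sines $v_1,v_2$ have density $6(v_1-v_2)^2$. The block diagonal unitary factors drop out of \eqref{rankone}. Each rotation contributes a $2\times2$ determinant $1+\Tr XY+\det X\det Y=p(v_i)$. Finally,
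\[
\Tr\zeta U\bar\zeta U^*=2|\zeta_1|^2+2|\zeta_2|^2-d\,(v_1+v_2),\qquad\mathcal C_2=1/(12\pi^5).
\]
Substitution in \eqref{limit} gives \eqref{two}.\qed

\subsection{Proof of Corollary \ref{Cquat}}
Here $k=1$, $L=1+t$ and $dA=4\pi y^2dx\,dy$, and we may take $A=\diag(z,\bar z)$. All $D_i$ are then diagonal. The determinant defining $\Pi$ splits into two factors, equal by transposition, and \eqref{main} becomes \eqref{quatN}.

In the bulk, \eqref{PiU} gives $\Pi=\det(1+4y^2\sigma\,\Omega\Omega^*)$, where $\Omega$ is the off-diagonal $2\times2$ block of the symmetric unitary matrix $U$. The eigenvalues $v_1,v_2$ of $\Omega\Omega^*$ have density $\frac34|v_1-v_2|(v_1v_2)^{-1/2}$ on $[0,1]^2$; see \cite{Be}. Also
\[
\Tr\zeta U\zeta U^*-4\|a\|^2=-4y^2(2-v_1-v_2),\qquad\mathcal C_1=32/(3\pi^2).
\]
Substitution in \eqref{limit} gives \eqref{quatlim}.\qed

\end{document}
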